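\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{quest}[pro]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\bdy}{\partial}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\ind}{ind}

\title[Bounded Combinatorics, One Edge at a Time]{Topologically Minimal Surfaces in a Tetrahedron: Bounded Combinatorics, One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bachman's theorem that the local index of a surface in a tetrahedron bounds both its topology and the length of its boundary. The main point is that if a connected surface has local index $n$, then any one edge of the tetrahedron cuts its boundary into at most $n+1$ pieces.
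\end{abstract}
\maketitle

\section{Introduction}

Normal surface theory rests on the fact that certain surfaces can be assembled from finitely many kinds of pieces, however the ambient 3-manifold is triangulated. In the work of Kneser \cite{kneser} and Haken \cite{haken} the pieces are triangles and quadrilaterals. Rubinstein \cite{rubinstein} and Stocking \cite{stocking} showed that a strongly irreducible Heegaard surface needs only one further piece, an octagon or a tubed pair of disks.

Bachman \cite{TopIndex} placed incompressible and strongly irreducible surfaces at levels 0 and 1 of a hierarchy of {\it topologically minimal} surfaces, and extended normalization to the whole hierarchy in three papers. The first \cite{I} reduces the problem to the study of surfaces in one tetrahedron that have a {\it local index}. The second \cite{II} identifies the disks among these. The third shows that each local index allows only finitely many pieces, by way of the following result.

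\begin{thm}[{\cite[Theorem 1.1]{III}}]
\label{t:main}
Suppose a surface $H$ in a tetrahedron has local index $n$, and let $H_1, \dots, H_r$ be its components. Then
\begin{enumerate}
\item $H$ is unknotted, and the $H_i$ are not nested;
\item $\sum_i (1-\chi(H_i)) \le n$;
\item each $H_i$ has a local index $n_i$, and $\sum_i n_i=n$;
\item $|\bdy H_i| \le 4(n_i+1)$ for each $i$.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof. The only earlier proof we know of is the original one. Most of its length goes into (3) and (4), which are treated in three cases according to the lengths of the loops of $\bdy H$. When all loops are long, disks are pushed from edge to edge around ``switches." When long loops and triangles occur together, the triangles are compressed away inductively by means of ``sunbursts," which are recursively defined families of disks carrying a lexicographic complexity.

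We replace all three cases with one observation. Fix an edge $e$. Edge-compress first along the other five edges, and only afterwards along $e$. If the first round is chosen properly, it leaves no bigon between $e$ and the boundary of the surface. The boundary curves that meet $e$ are then concentric circles, each crossing it once. Counting the disks used gives the following.

\begin{thm}
\label{t:pieces}
If $H$ is connected and has local index $n$, then for every edge $e$ of the tetrahedron, $\bdy H-e$ has at most $n+1$ components.
\end{thm}

For a suitable $e$ these components have average length at most four, which is the bound in (4). The same circles keep the components of a disconnected surface apart, so that its disk complex is the join of theirs. This gives all of Theorem \ref{t:main}, with $\sum n_i \le n$ in (3), by the end of Section \ref{s:components}. That is everything needed for finiteness.

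In \cite[Lemma 2.9]{III} the equality in (3) is deduced from a join decomposition, by reference to the proof of \cite[Theorem 4.7]{TopIndex}. Additivity of the index is not a formal property of joins: the join of simply connected Moore spaces for $\ZZ/2$ and $\ZZ/3$ is contractible. We therefore prove $\sum n_i \ge n$ directly, in Section \ref{s:sum}. In Section \ref{s:questions} we confirm the conjecture of \cite{III} that a 12-gon tubed to itself does not have local index 2.

No result of \cite{I}, \cite{II} or \cite{III} is used, but we do use Bachman's idea that a disk lying in the boundary of the tetrahedron is a cone point for much of the disk complex. In particular, Theorem \ref{t:edge}(a) below is \cite[Theorem 3.2]{III}, proved in essentially his way. The new ingredient is Theorem \ref{t:edge}(b). Other borrowings are noted where they occur.

\section{Surfaces in a tetrahedron and their disk complexes}
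\label{s:definitions}

Let $\Delta$ be a tetrahedron with 1-skeleton $\TT^1$. Let $H$ be a compact, properly embedded surface in $\Delta$ that misses the vertices and has boundary transverse to the edges. The {\it length} $|\bdy H|$ is the number of points of $H \cap \TT^1$.

We assume that $H$ has no closed components. This is tacit in \cite{III}, whose Theorem 3.2 fails for a sphere. It cannot be dropped, since two concentric spheres are nested and have empty disk complex.

\begin{dfn}
A {\it compressing disk} for $H$ is a disk in the interior of $\Delta$ that meets $H$ exactly in its boundary, an essential loop of $H$. An {\it edge-compressing disk} is a disk $E$ whose boundary is the union of the arc $E \cap H$ and a subarc $E \cap \TT^1$ of an edge. A {\it disk for $H$} is a disk of either kind. The {\it disk complex} $\Gamma(H)$ has a vertex for each isotopy class of disks for $H$. Finitely many vertices span a simplex when they have representatives that are pairwise disjoint outside a neighborhood of $\TT^1$.
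\end{dfn}

\begin{dfn}
For a complex $X$, put $\ind X=0$ if $X$ is empty and $\ind X=\infty$ if $X$ is contractible. Otherwise $\ind X$ is the least $n$ with $\pi_{n-1}(X)$ non-trivial. When $\ind \Gamma(H)$ is finite, it is the {\it local index} of $H$.
\end{dfn}

Thus $\ind X \ge m$ means that $X$ is $(m-2)$-connected. Joins satisfy
\begin{equation}
\label{e:join}
\ind (X * Y) \ge \ind X+\ind Y;
\end{equation}
see \cite[Lemma 2.3]{milnor}.

It is convenient to shave a neighborhood of $\TT^1$ off $\Delta$, keeping the same names for what remains. Each edge $e$ then runs down the middle of a rectangle $R_e \subset \bdy \Delta$, and these six rectangles are disjoint. The curves $\bdy H$ cross $R_e$ from its left side to its right side in parallel arcs, one for each point of $H \cap e$. We call these arcs {\it rails}. The part of $R_e$ between two consecutive rails is a {\it channel}, and an arc in a channel joining its two rails is a {\it rung}. An edge-compressing disk now meets $\bdy \Delta$ in a rung, which we keep in the interior of $R_e$. Simplices of $\Gamma(H)$ are now represented by disjoint disks.

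\begin{dfn}
A {\it system} $\EE$ is a finite, possibly empty, set of disjoint and pairwise non-isotopic edge-compressing disks. Removing a small open regular neighborhood of these disks from $\Delta$ leaves a ball $\Delta_\EE$. We write $H/\EE=H \cap \Delta_\EE$.
\end{dfn}

The surface $H/\EE$ is $H$ cut along $|\EE|$ arcs, so $\chi(H/\EE)=\chi(H)+|\EE|$. The pair $(\Delta_\EE,H/\EE)$ is homeomorphic to the one given by the surgery of \cite[Definition 2.4]{III}.

We use two standard facts about isotopies. Since $H$ has no closed components, $\Delta-H$ is irreducible. By the innermost loop argument, a disk for $H$ is therefore determined up to isotopy by the side of $H$ it lies on and the isotopy class of its loop or arc in $H$, where ends of arcs may slide along rails. Also, disjoint non-isotopic arcs in a surface are determined up to ambient isotopy by their individual classes (see \cite[Sections 1.2 and 2.3]{FM}). So two systems representing the same simplex differ by an ambient isotopy preserving $H$ and the rectangles. Hence {\it every simplex in the link of the simplex represented by $\EE$ has disjoint representatives in $\Delta_\EE$.}

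The terms in conclusion (1) are not formally defined in \cite{III}. We use the following meanings.

\begin{dfn}
The surface $H$ is {\it unknotted} if $H/\EE$ is a union of disks for some system $\EE$. Its components are {\it not nested} if they lie in pairwise disjoint balls, each cut out of $\Delta$ by properly embedded disks that miss $H$.
\end{dfn}

An unknotted surface cuts $\Delta$ into handlebodies, since the pieces are built from balls by adding 1-handles dual to the disks of $\EE$.

\section{The topology of a surface with local index $n$}
\label{s:topology}

We begin with a form of the usual link argument. It is a special case of \cite[Corollary 2.2]{HV}, and it does the job of the repeated modifications of an essential sphere in \cite{III}. We regard a simplex as its set of vertices and allow it to be empty.

\begin{lem}
\label{l:link}
Let $V$ be a set of vertices of a simplicial complex $X$. For a simplex $\sigma \subset V$, let $X_\sigma$ consist of the simplices $\rho$ such that $\rho \cap V=\emptyset$ and $\rho \cup \sigma$ is a simplex of $X$. Then for some simplex $\sigma \subset V$,
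\[|\sigma|+\ind X_\sigma \le \ind X.\]
\end{lem}

\begin{proof}
Suppose $|\sigma|+\ind X_\sigma \ge m$ for every $\sigma$. We must show $\ind X \ge m$. Let $X^j$ consist of the simplices with at most $j$ vertices in $V$. Then $X^0=X_\emptyset$ is $(m-2)$-connected. To pass from $X^{j-1}$ to $X^j$ we attach, for each $\sigma$ with $|\sigma|=j$, the contractible complex $\sigma * X_\sigma$ along $\bdy \sigma * X_\sigma$. By (\ref{e:join}) the latter has index at least $(j-1)+(m-j)=m-1$. Up to homotopy, then, we attach only cells of dimension at least $m-1$, and this preserves $(m-2)$-connectedness.
\end{proof}

Next we describe the cone points.

\begin{dfn}
Let $\EE$ be a system and $F=H/\EE$. A loop of $\bdy F$ is {\it trivial} if it bounds a disk component of $F$. A {\it cap} for $\EE$ is a disk $D \subset \bdy \Delta_\EE$ whose interior meets $\bdy F$ only in trivial loops, and whose boundary is either a non-trivial loop of $\bdy F$ or the union of an arc of $\bdy F$ and a rung.

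We write $K(\EE)$ for the part of the link of $\EE$ in $\Gamma(H)$ that is spanned by compressing disks.
\end{dfn}

\begin{lem}
\label{l:cap}
A cap $D$ for $\EE$ determines a vertex $[D]$ of $\Gamma(H)$, which is either a compressing disk or an edge-compressing disk in the channel of the rung of $D$. Given finitely many disks for $H$ that lie in $\Delta_\EE$ and miss $D$, some representative of $[D]$ in $\Delta_\EE$ misses them all.

In particular, if $H/\EE$ is not a union of disks then $K(\EE)$ is a cone.
\end{lem}

\begin{proof}
Each trivial loop inside $D$ bounds a disk of $F$, which together with a subdisk of $D$ bounds a ball. Let $D^+$ be the union of $D$ and these balls. The components of $F$ in the balls are disks with boundary in $D$. None of them contains an essential loop, or the arc of an edge-compressing disk that misses $D$. So the given disks miss $D^+$.

Push $D$ into $\Delta_\EE$, just past $D^+$, keeping $\bdy D \cap F$ on $F$ and keeping the rung, if there is one, in its channel. The result is a disk for $H$, because a loop that is essential in $F$ is essential in $H$. Its class $[D]$ does not depend on how close to $D^+$ it lies, and if it is close enough it misses the given disks.

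If $F$ is not a union of disks, then an innermost non-trivial loop of $\bdy F$ bounds a cap $D$. Every compressing disk in $\Delta_\EE$ misses $D$, so $K(\EE)$ is a cone on $[D]$.
\end{proof}

The following theorem is the heart of the paper.

\begin{thm}
\label{t:edge}
Suppose $H$ has local index $n$, and let $e$ be an edge of $\Delta$. There is a system $\EE$ of at most $n$ disks with these properties.
\begin{enumerate}
\item[(a)] $H/\EE$ is a union of disks.
\item[(b)] Let $\EE_0$ consist of the disks of $\EE$ that are not incident to $e$. Then each arc of $\bdy (H/\EE_0)-R_e$ joins the two ends of a single rail of $R_e$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma \ref{l:link} to $X=\Gamma(H)$, with $V$ the set of edge-compressing disks not incident to $e$. We get a simplex $\sigma$ with $|\sigma|+\ind X_\sigma \le n$. Apply the lemma again to $X_\sigma$, with $V$ the set of its edge-compressing disks, all of which are incident to $e$. We get a simplex $\tau$. Let $\EE$ be a system representing $\sigma \cup \tau$, so that $\EE_0$ represents $\sigma$. Then $(X_\sigma)_\tau=K(\EE)$, and
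\[|\EE|+\ind K(\EE) \le |\sigma|+\ind X_\sigma \le n.\]
Hence $|\EE| \le n$, and neither $K(\EE)$ nor $X_\sigma$ is a cone. Lemma \ref{l:cap} now gives (a).

For (b), let $F=H/\EE_0$ and let $Q$ be the disk obtained from $\bdy \Delta_{\EE_0}$ by removing the interior of $R_e$. Suppose some arc of $\bdy F \cap Q$ has both ends on the same side of $R_e$. An outermost such arc, together with a side of one channel, bounds a disk in $Q$ whose interior meets $\bdy F$ only in loops. Either this disk is a cap for $\EE_0$, or an innermost non-trivial loop inside it bounds one. In both cases we have a cap $D \subset Q$ such that $[D]$ is a vertex of $X_\sigma$. Every simplex of $X_\sigma$ is represented by disks in $\Delta_{\EE_0}$ that meet its boundary only in the interior of $R_e$, and so miss $D$. By Lemma \ref{l:cap}, $X_\sigma$ is a cone on $[D]$, a contradiction.

Thus every arc of $\bdy F \cap Q$ runs from the left side of $R_e$ to the right side. These arcs are disjoint in the disk $Q$, so they match the left ends of the rails with the right ends in order.
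\end{proof}

By (a), $H$ is unknotted. If $k_i$ disks of $\EE$ meet $H_i$, then $\chi(H_i)+k_i$ is the number of disks into which $H_i$ is cut, so $1-\chi(H_i) \le k_i$. Summing over $i$ proves conclusion (2) of Theorem \ref{t:main}.

We record what else we need from Theorem \ref{t:edge} in terms of a graph on the sphere $\bdy \Delta$.

\begin{lem}
\label{l:graph}
With $e$ and $\EE$ as in Theorem \ref{t:edge}, let $G_i$ be the union of $\bdy H_i$ and the rungs of the disks of $\EE$ that meet $H_i$. Then the graphs $G_i$ are connected and pairwise disjoint. The two ends of each rail of $H_i$ in $R_e$ are joined by an arc in $G_i$ that otherwise misses $R_e$.
\end{lem}

\begin{proof}
Disjointness is clear. By (a), the union of $\bdy H_i$ and the arcs $E \cap H_i$, for $E \in \EE$, is the 1-skeleton of a cell decomposition of $H_i$, and so is connected. Replacing each arc $E \cap H_i$ with the rung of $E$, which has the same endpoints, gives $G_i$. The same replacement turns the arcs in (b) into paths in $G_i$ outside $R_e$.
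\end{proof}

\section{Bounding the length of the boundary}
\label{s:length}

\begin{proof}[Proof of Theorem \ref{t:pieces}]
Let $G$ be the connected graph of Lemma \ref{l:graph}. Let $P$ consist of one interior point of each rail of $R_e$, chosen off the rungs. Then $G-P$ is still connected, because a path through a point of $P$ can be rerouted around the outside of $R_e$. Since $G-P$ is obtained from $\bdy H-P$ by adding at most $n$ arcs, $\bdy H-P$ has at most $n+1$ components. So does $\bdy H-e$.
\end{proof}

A loop on $\bdy \Delta$ is {\it normal} if it is made of arcs joining distinct edges of a face. When $H$ has a local index, every loop of $\bdy H$ that meets $\TT^1$ is normal. Indeed, an arc in a face with both ends on $e$ would be untouched by $\EE_0$, and would violate Theorem \ref{t:edge}(b). A loop that misses $\TT^1$ meets no rung, so it is the whole of some $G_i$, and then $H_i$ is a disk.

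The next lemma is well known (see \cite{thompson}). We include a proof for completeness.

\begin{lem}
\label{l:normal}
Let $\gamma$ be a union of disjoint normal loops, none of length three. Then opposite edges meet $\gamma$ equally often, and the three resulting numbers have the form $a$, $b$, $a+b$. At each vertex, the three corners are cut off by $a$, $b$ and $0$ arcs of $\gamma$.

If $\gamma$ is a single loop that meets some edge more than once, then $a,b>0$ and there are two vertices on each side of $\gamma$.
\end{lem}

\begin{proof}
Name the vertices $v,x,y,z$. Write $w(xy)=|\gamma \cap xy|$, and let $s(v)$ be the sum of $w$ over the edges at $v$. The number of arcs that cut off $v$ in the face $vxy$ is
\[\tfrac12\big(w(vx)+w(vy)-w(xy)\big)=\tfrac12\big(s(v)-w(vz)-w(xy)\big).\]
One of the three such numbers at $v$ is zero, or else the innermost arcs would form a loop of length three. So $s(v)$ is the largest of the three sums of $w$ over opposite pairs of edges, and does not depend on $v$. Hence
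\[2\big(w(vz)-w(xy)\big)=s(v)+s(z)-s(x)-s(y)=0.\]
If the three values of $w$ are $a \le b \le c$, then $a+b+c=s(v)=2c$. This proves the first two assertions.

The numbers $w$ determine $\gamma$. If $d>1$ divides $a$ and $b$, then $\gamma$ consists of $d$ parallel copies of a shorter collection. So for a single loop $a$ and $b$ are coprime, and $a+b \ge 2$ forces $a,b>0$. Exactly two of $a,b,a+b$ are then odd. Thus exactly four edges join vertices on opposite sides of $\gamma$, which means that two vertices lie on each side.
\end{proof}

\begin{thm}
\label{t:length}
If $H$ is connected and has local index $n$, then $|\bdy H| \le 4(n+1)$.
\end{thm}

\begin{proof}
Let $t$ be the number of loops of $\bdy H$ of length three. By Lemma \ref{l:normal}, the other loops have total length $4c$, where $c=a+b$, and they meet some edge $e$ in $c$ points. These loops contribute at least $c$ components to $\bdy H-e$. Each loop of length three contributes one, whether or not it meets $e$. By Theorem \ref{t:pieces} we have $c+t \le n+1$, and so
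\[|\bdy H|=4c+3t \le 4(n+1). \qedhere\]
\end{proof}

\section{Separating the components}
\label{s:components}

In this section $H$ has local index $n$ and components $H_1, \dots, H_r$.

\begin{lem}
\label{l:consecutive}
On each edge $e$, the points of $H_i \cap e$ are consecutive among those of $H \cap e$.
\end{lem}

\begin{proof}
Suppose a rail of $H_j$ lies between two rails of $H_i$ in $R_e$, with $j \ne i$. By Lemma \ref{l:graph}, this rail lies on a simple loop in $G_j$ that otherwise misses $R_e$. The loop separates the two rails of $H_i$ in the sphere $\bdy \Delta$. This is impossible, as $G_i$ is connected and disjoint from $G_j$.
\end{proof}

\begin{thm}
\label{t:join}
The components of $H$ are not nested, and
\[\Gamma(H) \cong \Gamma(H_1) * \cdots * \Gamma(H_r).\]
\end{thm}

\begin{proof}
Take $\EE$ from Theorem \ref{t:edge}, for any edge. Let $G_i^+$ be the union of $\bdy H_i$ and all channels with both rails in $H_i$. These sets are pairwise disjoint, and they are connected by Lemma \ref{l:graph}. Let $A_i$ be disjoint regular neighborhoods of the $G_i^+$ in $\bdy \Delta$. The loops of $\bigcup \bdy A_i$ miss $\EE$ and $H$, so they lie on the boundaries of the balls into which $H/\EE$ cuts $\Delta_\EE$. They therefore bound disjoint, properly embedded disks that miss $H$. These disks cut out disjoint balls $\Delta_i$ with $\Delta_i \cap \bdy \Delta=A_i$, and $H_i \subset \Delta_i$ since $H_i$ is connected. So the components are not nested.

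A disk for $H$ meets just one $H_i$ and is a disk for $H_i$. Its class, for either surface, is determined by its side and its loop or arc. Thus $\Gamma(H)$ is a subcomplex of the join.

Conversely, by Lemma \ref{l:consecutive} every channel of the surface $H_i$, taken by itself, lies in $G_i^+$. We can shrink $\Delta$ into $\Delta_i$ while fixing a neighborhood of $H_i \cup G_i^+$, so any disjoint disks for $H_i$ can be isotoped to disjoint disks in $\Delta_i$. There they are disks for $H$, and they miss the disks in every other $\Delta_j$. Hence every simplex of the join belongs to $\Gamma(H)$.
\end{proof}

This completes conclusion (1) of Theorem \ref{t:main}. By (\ref{e:join}), the numbers $n_i=\ind \Gamma(H_i)$ satisfy
\begin{equation}
\label{e:sum}
n_1+\dots+n_r \le n.
\end{equation}
In particular each $H_i$ has a local index, and Theorem \ref{t:length} applied to $H_i$ gives conclusion (4).

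\section{Adding the indices}
\label{s:sum}

It only remains to prove equality in (\ref{e:sum}). Call a loop {\it long} if it meets some edge more than once. Call a connected surface {\it long} if it has a long boundary loop, and {\it short} otherwise. We use reduced integral homology, with $\widetilde \HH_{-1}(\emptyset)=\ZZ$ and $S^{-1}=\emptyset$.

The coloring in the next proof is borrowed from the theory of buildings, where position relative to a fixed flag is used to show that an apartment is essential (see \cite[Chapter IV]{brown}).

\begin{lem}
\label{l:short}
Suppose $H$ is short and has a local index, and let $k=1-\chi(H)$. Then $S^{k-1}$ is a homotopy retract of $\Gamma(H)$.
\end{lem}

\begin{proof}
If $k=0$ then $H$ is a disk with no channels, and $\Gamma(H)$ is empty. Assume $k>0$. The arcs of the system in Theorem \ref{t:edge} span the $k$-dimensional space $\HH_1(H,\bdy H;\ZZ/2)$. Choose disks $E_1, \dots, E_k$ of this system whose arcs form a basis.

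Since $H$ is short, the arc of any edge-compressing disk joins distinct loops of $\bdy H$, and so its homology class is non-zero. Color the disk with the largest $j$ for which the $j$th coordinate of this class is non-zero. Color all compressing disks $0$. Disjoint arcs with the colors $1, \dots, k$ are linearly independent, so their union does not separate $H$. They therefore cut $H$ into one disk, and no essential loop misses them. Hence no simplex carries all $k+1$ colors. The coloring is thus a simplicial map $f$ from $\Gamma(H)$ to the boundary $S^{k-1}$ of the simplex $\{0, \dots, k\}$.

For a face $J$ of $S^{k-1}$, let $Y_J \subset \Gamma(H)$ be spanned by the $E_j$ with $j \in J$, together with all compressing disks if $0 \in J$. We claim $Y_J$ is contractible. If $0 \notin J$, it is a simplex. If $0 \in J$, apply Lemma \ref{l:link} to $Y_J$, with $V$ the set of its vertices $E_j$. Each complex $(Y_J)_\sigma$ is $K(\EE')$ for a system $\EE'$ of fewer than $k$ disks. As $\chi(H/\EE') \le 0$, it is a cone by Lemma \ref{l:cap}. The claim follows.

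By induction on skeleta there is now a map $g:S^{k-1} \to \Gamma(H)$ that takes each face $J$ into $Y_J$. Then $f \circ g$ takes each face into itself, and so is homotopic to the identity.
\end{proof}

\begin{lem}
\label{l:long}
If $H$ is long and has local index $n$, then $\widetilde \HH_{n-1}(\Gamma(H)) \ne 0$.
\end{lem}

\begin{proof}
For $n \le 1$ this is the definition, and for $n \ge 3$ it is the Hurewicz theorem. For $n=2$ it suffices to show that $\pi_1(\Gamma(H))$ is free.

Given a vertex $v$ of $\Delta$, cut the union of the three faces at $v$ along $\bdy H$, and let $D_v$ be the piece containing $v$. (This disk also appears in \cite[Lemma 4.8]{III}.) By Lemma \ref{l:normal}, $\bdy H$ meets every edge and cuts off $v$ in at least two faces. If it does so in all three, then $D_v$ is bounded by a loop of length three, which is non-trivial because $H$ is connected and has a long loop. Otherwise $D_v$ is bounded by an arc of $\bdy H$ and a rung along the edge opposite $v$ in the third face. Either way $D_v$ is a cap for the empty system. It misses every disk for $H$, except those that touch the rail nearest $v$ on one of the three edges at $v$. Call these disks {\it close to $v$}.

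Some edge $vw$ meets $H$ in a number of points other than two, since otherwise $\bdy H$ would be four loops of length three. No disk is then close to both $v$ and $w$. Let $Y$ be the subcomplex spanned by the disks close to $v$, and let $Y'$ be spanned by all the other disks. By Lemma \ref{l:cap}, $Y$ lies in the star of $[D_w]$ and $Y'$ lies in the star of $[D_v]$.

The complements of $Y$ and $Y'$ form an open cover of $\Gamma(H)$, and they deformation retract to $Y'$ and $Y$. So every loop in either open set is null-homotopic in $\Gamma(H)$. By van Kampen's theorem, $\pi_1(\Gamma(H))$ is the fundamental group of the graph with a vertex for each component of the two open sets and an edge for each component of their intersection. It is therefore free. (This last step is classical; see \cite{fox}.)
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{t:main}]
First we show that at most one component of $H$ is long. Let $\gamma$ and $\gamma'$ be distinct long loops of $\bdy H$. By Lemma \ref{l:normal}, two vertices lie on the side of $\gamma$ away from $\gamma'$, and the edge joining them meets $\gamma'$. This edge meets $\gamma$ both before and after it meets $\gamma'$. By Lemma \ref{l:consecutive}, $\gamma$ and $\gamma'$ lie on the same component.

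Let $L$ be the long component, or the empty surface if there is none, and let $\ell=\ind \Gamma(L)$. Let $k$ be the sum of $1-\chi(H_i)$ over the short components. Conclusion (2), applied to each short component, gives $k+\ell \le \sum n_i$. By Theorem \ref{t:join} and Lemma \ref{l:short}, $S^{k-1} * \Gamma(L)$ is a homotopy retract of $\Gamma(H)$. By Lemma \ref{l:long},
\[\widetilde \HH_{k+\ell-1}\big(S^{k-1} * \Gamma(L)\big) \cong \widetilde \HH_{\ell-1}(\Gamma(L)) \ne 0.\]
Hence $n \le k+\ell \le \sum n_i$. Together with (\ref{e:sum}), this proves conclusion (3).
\end{proof}

\section{A conjecture and a question}
\label{s:questions}

Among the surfaces that Theorem \ref{t:main} allows in local index 2 is a 12-gon tubed to itself. This surface is absent from the lists of index 2 pieces reported in the introduction of \cite{I}, and Bachman conjectured in \cite{III} that it does not occur. The case $n=2$ of the following corollary confirms this.

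\begin{cor}
If $H$ has local index $n$ and $\bdy H$ is a single loop of length $4(n+1)$, then $H$ is a disk.
\end{cor}

\begin{proof}
By Lemma \ref{l:normal}, some edge $e$ meets $H$ in $n+1$ points. Apply Theorem \ref{t:edge} to $e$. By (b), $H/\EE_0$ has at least $n+1$ boundary loops. Cutting along an arc adds at most one boundary loop, so $|\EE_0| \ge n$ and $\EE=\EE_0$. By (a), $H/\EE$ then consists of at least $n+1$ disks, and so $\chi(H) \ge 1$.
\end{proof}

Bachman also asks whether the local index of a connected surface can be read off from its Euler characteristic and boundary length. For a short surface that has a local index, Lemma \ref{l:short} and conclusion (2) show that the index is exactly $1-\chi(H)$. We do not know the answer for long surfaces. A positive answer to the following question would make most of Section \ref{s:sum} unnecessary.

\begin{quest}
If $\Gamma(H)$ is non-empty, is it homotopy equivalent to a wedge of spheres?
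\end{quest}

\end{document}
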